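\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\mdi}{\widehat{\mathrm{MDI}}}
\newcommand{\oP}{o_{\P}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{techlemma}{Technical Lemma}
\newtheorem{model}{Model}
\newtheorem{remark}{Remark}

\title{Node size, Sobol indices, and the consistency of impurity-based variable importance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mean Decrease Impurity (MDI) is a standard measure of variable importance in random forests. In additive models with uniform inputs, continuous components and Gaussian noise, it is known to recover the variance of each component if the sample size $n$ tends to infinity first and the depth of the tree afterwards. We study Breiman's algorithm with bootstrap, feature subsampling and its usual stopping rule, which splits a cell as long as it holds more than $s_n$ observations. In every additive model with independent inputs and square-integrable output, we prove that MDI is consistent whenever $s_n\to\infty$ and $s_n/n\to0$. Under mild nondegeneracy assumptions, both conditions are necessary. For an arbitrary regression function with independent inputs and nondegenerate noise, the MDI of each variable lies asymptotically between its first-order and total Sobol indices, and both bounds can be attained. The main step shows that, despite the preference of CART for end cuts, a node size that diverges arbitrarily slowly prevents the tree from fitting the noise.

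\medskip
\noindent\emph{Index Terms} --- Random forests, Mean Decrease Impurity, node size, Sobol indices.

\medskip
\noindent 2020 Mathematics Subject Classification: 62G08, 62G20.
\end{abstract}

\section{Introduction}

A CART regression tree \citep{BFOS} cuts the sample recursively, each time at the threshold that most reduces the variance of the output. A random forest \citep{Br01} averages such trees, grown on bootstrap samples with a random set of candidate variables in each cell. Adding up the variance reductions obtained along one variable gives its Mean Decrease Impurity (MDI). This score is a free by-product of training and is routinely used to rank variables. It is therefore natural to ask what it estimates, and for which tuning parameters.

Much of the theory concerns population trees. For categorical inputs and totally randomized trees, \citet{Lo13} compute the population MDI and \citet{Su21} identify it as a Shapley value. \citet{So26} analyze the population MDI under feature subsampling in linear models. For empirical trees, \citet{Li19} bound the MDI of irrelevant variables in terms of the depth and of the size of the smallest leaf.

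The closest result to ours is Theorem~3 of \citet{Sc23}. It assumes that $Y=\sum_j m_j(X^{(j)})+\varepsilon$, with uniform inputs, continuous $m_j$ and independent Gaussian noise. It states that the empirical MDI of $X^{(j)}$ in a tree of depth $k$ approaches $\V[m_j(X^{(j)})]$ when $n\to\infty$ and then $k\to\infty$. The proof is written for trees without bootstrap or feature subsampling. The same paper observes that fully grown trees are inconsistent, since their importances also absorb the noise. This leaves open the range between very shallow and fully grown trees. In particular, it leaves open the rule of Algorithm~1 in that paper, which splits a cell whenever it contains more than \texttt{nodesize} observations.

That rule is hard to analyze because it constrains the parent and not the children. CART tends to cut near the edge of a cell when the signal is weak \citep{BFOS,Is15,Ca22}, and a tree that removed one observation at a time would interpolate almost all the data, even with a large \texttt{nodesize}. Consistency results for prediction typically avoid the issue by limiting the number of leaves \citep{SBV15} or the depth \citep{KT24}, by requiring large leaves \citep{EM22}, or by modifying the algorithm \citep{BP26}; see also \citet{Xu26} on stopping rules and spatial adaptation. In the other direction, \citet{CSW26} prove that, with one covariate, forest predictions are inconsistent for every fixed \texttt{nodesize}. To our knowledge, it was not known whether letting \texttt{nodesize} diverge is enough, either for MDI or for prediction.

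\paragraph{Agenda.} Section~\ref{sec:not} defines the trees and the population indices. Section~\ref{sec:main} gives two general results: two-sided bounds on MDI, and the fact that any diverging \texttt{nodesize} prevents overfitting. In Section~\ref{sec:add} we deduce the exact range of consistency in additive models, namely $\texttt{nodesize}\to\infty$ and $\texttt{nodesize}/n\to0$ (Theorem~\ref{thm:iff}). Section~\ref{sec:int} treats arbitrary interactions. Section~\ref{sec:dep} treats dependent inputs and prediction. All proofs are in Section~\ref{sec:proofs}.

\section{Notation and definitions}\label{sec:not}

Let $(\bX_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(\bX,Y)\in\R^d\times\R$ with $\E[Y^2]<\infty$. The dimension and the distribution do not depend on $n$. We write $m(\bX)=\E[Y|\bX]$ and $\varepsilon=Y-m(\bX)$. The noise may depend on $\bX$, and the inputs may have atoms. For $J\subset\{1,\dots,d\}$, we set $\bX^{(J)}=(X^{(j)})_{j\in J}$.

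\subsection{Trees, forests and empirical MDI}

Each tree uses weights $w=(w_1,\dots,w_n)$, independent of the data. Either all $w_i$ equal one, or $w_i$ is the multiplicity of $i$ in a bootstrap sample of size $n$. Let $I=\{i:w_i\ge1\}$. We identify a cell with the set $A\subset I$ of indices that it contains. We denote its cardinality by $|A|$, its weight by $W(A)=\sum_{i\in A}w_i$, and the weighted mean of a vector $u$ over $A$ by $\bar u_A$.

A split of $A$ along $j$ divides it into two nonempty children $\{i\in A:X_i^{(j)}<z\}$ and $\{i\in A:X_i^{(j)}\ge z\}$. If $D$ is either child, the \emph{gain} of the split is the decrease in the weighted sum of squares,
\begin{equation}\label{eq:gain}
\Gamma(A,D)=\Big(\frac1{W(D)}+\frac1{W(A\setminus D)}\Big)\Big(\sum_{i\in D}w_i(Y_i-\bar Y_A)\Big)^2 .
\end{equation}
Let $\Gamma^\star(A)$ be the largest gain over all splits of $A$, with $\Gamma^\star(A)=0$ if there is no split.

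Fix $\texttt{mtry}\in\{1,\dots,d\}$. The \emph{fully grown tree} has root $I$. In each cell $A$, it draws \texttt{mtry} variables uniformly among those that are not constant on $A$ (all of them if there are fewer), and performs a split of maximal gain along the drawn variables. Ties are broken arbitrarily. A cell is a leaf when all variables are constant on it. We write $j_A$ for the selected variable and $\Gamma_A$ for the gain obtained.

A \emph{CART tree} $\tree_n$ is any tree obtained by pruning the fully grown tree, possibly in a data-dependent way. Its number of leaves is $|\tree_n|$. The tree with \emph{node size} $s_n\ge1$ keeps exactly the splits of the cells with $W(A)>s_n$. The MDI of a group $J$ is
\[
\mdi_{\tree_n}(J)=\frac1n\sum_{A:\,j_A\in J}\Gamma_A ,
\]
where the sum runs over the split cells of $\tree_n$. We write $\mdi_{\tree_n}(j)$ for a single variable and $\mdi_{\tree_n}$ for the total over all variables.

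A sequence $(\tree_n)$ is called \emph{deep} if, for every fixed $K$,
\[
\frac1n\sum_{A\text{ leaf of }\tree_n\text{ of depth}<K}\Gamma^\star(A)\longrightarrow0\quad\text{in probability}.
\]

\begin{lemma}\label{lem:deep}
Fully grown trees are deep, and so are trees with node size $s_n=o(n)$. A deep sequence remains deep after truncation at any depth $k_n\to\infty$.
\end{lemma}

\paragraph{Random forest.} A forest consists of $M_n\ge1$ trees, built by the same rule with independent randomizations. Its MDI and its prediction are the averages of those of its trees. Throughout, $M_n$ and \texttt{mtry} are arbitrary, and the bootstrap is optional.

\subsection{Population indices}

For a group $J$, define
\[
V_J^-=\sup_f\frac{\Cov(f(\bX),Y)^2}{\V[f(\bX)]},\qquad
V_J^+=\E\big[(m(\bX)-\E[Y|\bX^{(J^c)}])^2\big].
\]
The supremum runs over $f(\bX)=\sum_{j\in J}f_j(X^{(j)})$ with square-integrable terms, and $0/0=0$. For one variable, $V_j^-=\V[\E[Y|X^{(j)}]]$ and $V_j^+$ are the unnormalized first-order and total Sobol indices \citep{So93,HS96}.

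\section{Main theoretical results}\label{sec:main}

Our first result makes no assumption on the regression function. Unlike Theorems~1 and~2 of \citet{Sc23}, it does not assume that population trees are consistent.

\begin{theorem}\label{thm:bounds}
Let $(\tree_n)$ be CART trees, and let $J$ be such that $\bX^{(J)}$ and $\bX^{(J^c)}$ are independent (this always holds for $J=\{1,\dots,d\}$).
\begin{itemize}
\item[$(i)$] If $(\tree_n)$ is deep, then $\E\big[(V_J^--\mdi_{\tree_n}(J))_+\big]\to0$.
\item[$(ii)$] If $|\tree_n|=\oP(n)$, then $\E\big[(\mdi_{\tree_n}(J)-V_J^+)_+\big]\to0$.
\end{itemize}
\end{theorem}

The node size gives no useful deterministic bound on $|\tree_n|$: repeated end cuts could produce about $n-s_n$ leaves. We rule this out under a weak condition on the inputs.

\begin{model}\label{mod:ac}
The law of $\bX$ is absolutely continuous with respect to a product of $d$ probability measures on $\R$.
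\end{model}

This covers all independent inputs, all discrete inputs, and all inputs with a Lebesgue density. We measure the amount of noise fitted by a tree by
\[
\mathcal N(\tree_n)=\frac1n\sum_{A\text{ leaf of }\tree_n}W(A)\,\bar\varepsilon_A^{\,2}.
\]

\begin{theorem}\label{thm:node}
Assume Model~\ref{mod:ac}. Let $(\tree_n)$ be CART trees in which every split cell has weight larger than $s_n$, where $s_n\to\infty$. Then $\mathcal N(\tree_n)\to0$ in probability. If moreover $\V[Y|\bX]>0$ almost surely, then $|\tree_n|=\oP(n)$.
\end{theorem}

The idea is as follows. If a tree has of order $n$ leaves, most of its splits remove a bounded number of points and have bounded gain. Since each threshold is optimal, the centered partial sums of the outputs, read from the edge of such a cell, stay of order $\sqrt t$ after $t$ steps over many scales. This is unlikely, for the reason that underlies the law of the iterated logarithm and the end-cut theorem of \citet{BFOS}. The difficulty is that the cells depend on the outputs. We overcome it by reading all these partial sums inside the leaves of a much coarser tree, for which there are few possibilities.

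\section{Additive models}\label{sec:add}

We call $m$ \emph{additive} if $m(\bX)=\sum_{j=1}^dm_j(X^{(j)})$ with square-integrable terms. We then set $v_J=\V[\sum_{j\in J}m_j(X^{(j)})]$, so that $v_j=\V[m_j(X^{(j)})]$.

\begin{model}[Additive model]\label{mod:add}
The inputs $X^{(1)},\dots,X^{(d)}$ are independent and $m$ is additive.
\end{model}

For additive functions, the error of MDI is asymptotically equal to the fitted noise.

\begin{proposition}\label{prop:error}
Assume that $m$ is additive and that $(\tree_n)$ is deep. Let $\mathcal J$ be a partition of the variables into mutually independent groups. Then
\[
\sum_{J\in\mathcal J}\big|\mdi_{\tree_n}(J)-v_J\big|=\mathcal N(\tree_n)+\oP(1).
\]
\end{proposition}

This leads to a criterion that applies to every stopping rule producing deep trees.

\begin{theorem}[Number of leaves]\label{thm:leaves}
Assume Model~\ref{mod:add}, and let $(\tree_n)$ be deep. If $|\tree_n|=\oP(n)$, then $\mdi_{\tree_n}(j)\to v_j$ in $L^1$ for all $j$.

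Conversely, assume that the $X^{(j)}$ have no atoms and that $\P[\varepsilon=0]=0$. If $\mdi_{\tree_n}(j)\to v_j$ in probability for all $j$, then $|\tree_n|=\oP(n)$.
\end{theorem}

In particular, MDI is consistent at any depth $k_n\to\infty$ with $2^{k_n}=o(n)$. By a diagonal argument, this contains the empirical statement of Theorem~3 in \citet{Sc23}. For the node size, we obtain the whole range.

\begin{theorem}[Node size]\label{thm:iff}
Assume Model~\ref{mod:add}, and consider a forest with node size $s_n$. If
\begin{equation}\label{eq:range}
s_n\to\infty\qquad\text{and}\qquad s_n/n\to0,
\end{equation}
then, for all $j$, the MDI of $X^{(j)}$ converges in $L^1$ to $\V[m_j(X^{(j)})]$.

Conversely, assume that $X^{(1)},\dots,X^{(d)}$ and $m(\bX)$ have no atoms and that $\P[\varepsilon=0]=0$. If the MDI of $X^{(j)}$ converges in probability to $\V[m_j(X^{(j)})]$ for all $j$, then \eqref{eq:range} holds.
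\end{theorem}

The converse holds for each distribution separately, for instance for every nonconstant linear model with uniform inputs and Gaussian noise of positive variance. Neither \texttt{mtry}, the bootstrap, nor the number of trees changes the range.

\begin{remark}
Our results are asymptotic in fixed dimension, and we claim no rate of convergence. For trees limited only by their depth, we do not claim that $2^{k_n}=o(n)$ is necessary, since an unbalanced tree can have far fewer than $2^{k_n}$ leaves.
\end{remark}

\section{Models with interactions}\label{sec:int}

\citet{Sc23} shows that two population trees can give different importances in a multiplicative model. Lemma~\ref{lem:deep} and Theorems~\ref{thm:bounds} and~\ref{thm:node} limit this ambiguity for every regression function. They pass from trees to forests by convexity, which gives the following.

\begin{corollary}\label{cor:sobol}
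Assume that the inputs are independent and that $\V[Y|\bX]>0$ almost surely. In a forest whose node size satisfies \eqref{eq:range}, the distance from the MDI of $X^{(j)}$ to the interval $[V_j^-,V_j^+]$ tends to zero in $L^1$, for every $j$.
\end{corollary}

Thus an irrelevant variable has vanishing MDI, and a variable with a main effect receives at least that effect. A variable involved in no interaction has a consistent MDI, even if the forest fails to learn the rest of the model. The permutation importance behaves differently, as it can exceed the total index \citep{Be22}.

Neither endpoint can be improved. Let $X^{(1)},X^{(2)}$ be independent uniform signs, let $m(\bX)=2X^{(1)}+X^{(2)}+X^{(1)}X^{(2)}$, and take $\texttt{mtry}=1$. The two intervals are $[4,5]$ and $[1,2]$. With probability tending to one, a tree splits the root along one variable and both children along the other. Its importances approach $(4,2)$ if $X^{(1)}$ is drawn first, and $(5,1)$ otherwise.

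\section{Models with dependent inputs}\label{sec:dep}

Proposition~\ref{prop:error} and Theorem~\ref{thm:node} allow dependence inside groups.

\begin{corollary}\label{cor:dep}
Assume Model~\ref{mod:ac}, let $m$ be additive, and consider a forest whose node size satisfies \eqref{eq:range}.
\begin{itemize}
\item[$(i)$] If $\bX^{(J)}$ and $\bX^{(J^c)}$ are independent, the MDI of $J$ converges to $v_J$ in $L^1$.
\item[$(ii)$] If $Y$ is bounded and $\V[Y|\bX]>0$ almost surely, the forest prediction $m_n$ satisfies $\E[(m_n(\bX)-m(\bX))^2]\to0$, where $\bX$ is a new input.
\end{itemize}
\end{corollary}

Theorem~6 of \citet{Sc23} treats a linear model in which two inputs are uniform on $2^\beta$ diagonal squares, for $\beta\le5$. Statement $(i)$ gives the same limits for every $\beta$. Statement $(ii)$ complements the inconsistency at fixed node size proved by \citet{CSW26}.

\section{Proofs}\label{sec:proofs}

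\paragraph{Projections.} Let $\langle u,v\rangle=n^{-1}\sum_iw_iu_iv_i$, with norm $\|\cdot\|$. We identify a function of $(\bX,Y)$ with its vector of sample values. We have $\E w_1=1$, $\E w_1^2\le2$ and $\E w_1^3\le5$. For every integrable $h$,
\begin{equation}\label{eq:lln}
\langle h,1\rangle\to\E[h(\bX,Y)]\quad\text{in }L^1 .
\end{equation}
Indeed, the variance is $O(1/n)$ when $h$ is bounded, and the general case follows by truncation.

Given a tree, let $\Pi$ be the orthogonal projection onto the vectors that are constant on each leaf. To each split cell, attach a unit vector that is supported on the cell, constant on each child, and orthogonal to the constants. These vectors are orthonormal. Let $\Pi_J$ be the projection onto the span of those with $j_A\in J$. Then
\[
\Pi u=\langle u,1\rangle+\Pi_Ju+\Pi_{J^c}u,\qquad
\mdi_\tree(J)=\|\Pi_JY\|^2,\qquad \mathcal N(\tree)=\|\Pi\varepsilon\|^2 .
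\]
This representation appears in \citet{KT24} and \citet{Ag23}. It gives $\mdi_\tree\le\|Y\|^2$. By \eqref{eq:lln}, the importances of trees and forests are therefore uniformly integrable, so it suffices to prove convergence in probability.

\paragraph{Codes.} For each $j$, order the indices by $X_i^{(j)}$, breaking ties with auxiliary independent uniform variables, one for each pair $(i,j)$. Let $\mathcal F$ be generated by $w$, the inputs and these variables. Given $\mathcal F$, the outputs are independent.

A \emph{code} on a set of $N\le n$ indices consists of a plane binary tree, a variable for each internal node, and positive leaf sizes that sum to $N$. Together with the $d$ orders, a code determines a tree of subsets: the left child of a cell consists of its first indices in the prescribed order, in the prescribed number. Every tree built by threshold splits arises in this way. So does the restriction of such a tree of subsets to fewer indices, once splits with an empty side are deleted. For $1\le t\le n$, the number of codes with at most $t$ leaves is at most
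\begin{equation}\label{eq:codes}
\sum_{1\le\ell\le t}(4d)^{\ell}\binom{N-1}{\ell-1}\le C_n(t):=\Big(\frac{4edn}{t}\Big)^{t}.
\end{equation}
Note that $\log C_n(t_n)=o(n)$ if $t_n=o(n)$. Counting data-dependent partitions is a classical device \citep{LN96}; recording leaf sizes instead of thresholds avoids a factor $\log n$.

We use two more elementary facts. If $Z_n=\oP(n)$, then $\P[Z_n\le t_n]\to1$ for some deterministic $t_n=o(n)$. Also, at most $n/R$ splits have two children of weight larger than $R$. Indeed, there are fewer such splits than minimal cells of weight larger than $R$, and these cells are disjoint.

Technical lemmas are proved at the end of the section. In the first two, $1\le t_n=o(n)$ is deterministic.

\begin{techlemma}\label{tl:noise}
Let $G\subset\R^d$ be a Borel set. The maximum of $\mathcal N(\tree)$ over the codes on $\{i\in I:\bX_i\in G\}$ with at most $t_n$ leaves tends to zero in probability.
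\end{techlemma}

\begin{techlemma}\label{tl:orth}
Let $\bX^{(J)}$ and $\bX^{(J^c)}$ be independent, and let $g$ be a square-integrable function of $\bX^{(J^c)}$. The maximum of $\|\Pi_Jg\|$ over the codes on $I$ with at most $t_n$ leaves tends to zero in probability.
\end{techlemma}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
Only the node size needs an argument. The leaves of depth less than $K$ with $\Gamma^\star(A)>0$ have total weight at most $2^Ks_n$. Since $\Gamma^\star(A)\le\sum_{i\in A}w_iY_i^2$, the quantity to be bounded is at most $b^22^Ks_n/n+\|Y\one_{|Y|>b}\|^2$, for every $b$. Let $n\to\infty$ and then $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
\emph{First statement.} As in \citet{KT24}, we use the fact that greedy splits leave a residual nearly orthogonal to additive functions. Let
\[
f(\bx)=a_0+\sum_{q=1}^Qa_q\one_{x^{(j_q)}<z_q},\qquad j_q\in J,\qquad\E[f(\bX)]=0,
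\]
and set $a=\sum_{q\ge1}|a_q|$. Such functions are dense among the centered additive functions of $\bX^{(J)}$, so $V_J^-$ is the supremum over them.

Fix $K$. For $k<K$, let $\Pi^k$ and $\Pi^k_J$ be the projections of $\tree_n$ truncated at depth $k$. Let $r_k=n^{-1}\sum\Gamma^\star(A)$, where the sum runs over the cells of depth $k$ in the fully grown tree. Given the data, the weights and the earlier draws, a best variable for $A$ is drawn with probability at least $1/d$. Since the gains sum to at most $n\|Y\|^2$, we get $\sum_{k<K}\E r_k\le d\,\E[Y^2]$. Choose a deterministic $k=k(n)<K$ such that $\E r_k\le d\,\E[Y^2]/K$.

By \eqref{eq:gain}, for any cell $A$ and $D=\{i\in A:X_i^{(j)}<z\}$,
\[
\Big|\sum_{i\in D}w_i(Y_i-\bar Y_A)\Big|\le\sqrt{W(A)\Gamma^\star(A)} .
\]
Sum this over the leaves of the truncated tree. The Cauchy--Schwarz inequality and the fact that $(\tree_n)$ is deep give $|\langle f,Y-\Pi^kY\rangle|\le a\sqrt{r_k}+\oP(1)$. On the other hand,
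\[
\langle f,\Pi^kY\rangle\le\langle f,1\rangle\langle Y,1\rangle+\|f\|\,\|\Pi^k_JY\|+\|\Pi^k_{J^c}f\|\,\|Y\| .
\]
The first term vanishes by \eqref{eq:lln}. The last one vanishes by Technical Lemma~\ref{tl:orth}, with $J$ and $J^c$ exchanged. Since $\|\Pi_J^kY\|^2\le\mdi_{\tree_n}(J)$, applying this to $f$ and $-f$ yields
\[
|\Cov(f(\bX),Y)|\le\sqrt{\V[f(\bX)]\,\mdi_{\tree_n}(J)}+a\sqrt{r_k}+\oP(1).
\]
By Markov's inequality, $\P[a\sqrt{r_k}>\eta]\le a^2d\,\E[Y^2]/(K\eta^2)$. As $K$, $\eta$ and $f$ are arbitrary, $(i)$ follows.

\emph{Second statement.} With $g=\E[Y|\bX^{(J^c)}]$,
\[
\|\Pi_JY\|\le\|\Pi\varepsilon\|+\|\Pi_Jg\|+\|m-g\| .
\]
The first two terms vanish by Technical Lemmas~\ref{tl:noise} and~\ref{tl:orth}, and $\|m-g\|^2\to V_J^+$ by \eqref{eq:lln}.
\end{proof}

The proof of Theorem~\ref{thm:node} needs two more technical lemmas. The first says that end cuts along different variables rarely interfere. Given $R\ge1$ and $s\ge2R$, call a split cell $A$ \emph{thin} if $|A|>s$ and one of its children has at most $R$ indices. This child is the \emph{peel} of $A$, and the other one is its \emph{core}. A thin cell $A$ is \emph{cornered} if some index of its peel is among the first $R^2$ or the last $R^2$ indices of $A$ in some order $\ell\ne j_A$.

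\begin{techlemma}\label{tl:corner}
Assume Model~\ref{mod:ac}. If $R$ is fixed and $s=s(n)\to\infty$, the maximum over all codes on $I$ of the number of cornered cells is $\oP(n)$.
\end{techlemma}

The second says that partial sums of outputs rarely stay small over many scales. Fix $\gamma,\delta\in(0,1)$. Let $Y'$ be a conditionally independent copy of $Y$ given $\bX$, and set
\[
G_\gamma=\big\{\bx:\P[\,|Y-Y'|\ge\gamma\mid\bX=\bx]\ge\gamma\big\}.
\]
An index $i$ is \emph{noisy} if $\bX_i\in G_\gamma$. As $\gamma\downarrow0$, the sets $G_\gamma$ increase to $\{\bx:\V[Y|\bX=\bx]>0\}$.

A \emph{face} is one of the $d$ orders or its reverse, so there are $2d$ faces. Given $P\subset I$ and a face along $j$, list $P$ in that order and group it into \emph{blocks} of equal $X^{(j)}$. Cut the list just before each block that contains a noisy index, and discard what precedes the first cut (everything, if there is no cut). The resulting pieces $U_1,\dots,U_L$ are the \emph{units} of $P$ for this face. Each unit contains a noisy index. Write
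\[
D_{u,k}=U_u\cup\dots\cup U_{u+2^k-1}.
\]
Given $K$, the unit $U_u$ is \emph{regular} if $u+2^K-1\le L$ and $W(D_{u,k})\le2^k/\delta$ for $0\le k\le K$. It is \emph{quiet} if it is regular and
\begin{equation}\label{eq:quiet}
\big|\bar Y_{D_{u,k+1}}-\bar Y_{D_{u,k}}\big|\le\frac{6}{\delta\,2^{k/2}}\qquad\text{for }0\le k<K.
\end{equation}

\begin{techlemma}\label{tl:quiet}
For all $\gamma,\delta\in(0,1)$, there exist $K$ and $\tau\in(0,\delta]$ such that the following holds with probability tending to one. For every face and every code on $I$ with at most $\tau n$ leaves, the leaves contain in total at most $4\delta n$ units that are irregular or quiet.
\end{techlemma}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
Fix $\gamma$. We show that
\begin{equation}\label{eq:claim}
\text{the number of leaves of $\tree_n$ that contain a noisy index is }\oP(n).
\end{equation}
This implies the theorem. Indeed, $\|\Pi(\varepsilon\one_{G_\gamma})\|^2$ is at most the value of $\mathcal N$ for the restriction of $\tree_n$ to the noisy indices, which vanishes by \eqref{eq:claim} and Technical Lemma~\ref{tl:noise}. Hence
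\[
\|\Pi\varepsilon\|\le\E[\varepsilon^2\one_{\bX\notin G_\gamma}]^{1/2}+\oP(1),\qquad
|\tree_n|/n\le\P[\bX\notin G_\gamma]+\oP(1).
\]
As $\gamma\downarrow0$, the expectation tends to zero. So does the probability if $\V[Y|\bX]>0$ almost surely.

To prove \eqref{eq:claim}, fix $\delta$, take $K$ and $\tau$ from Technical Lemma~\ref{tl:quiet}, and fix an integer $R\ge10d/\tau$. Set $s=\lfloor\sqrt{s_n}\rfloor$, and take $n$ so large that $s\ge2R$ and $n\ge R$.

\medskip\noindent\textbf{Removing multiplicities.} A split cell with $|A|\le s$ contains an index with $w_i>s$. The maximal such cells are disjoint, so they contain at most $s\,\#\{i:w_i>s\}$ indices in total. This number has expectation at most $2n/s$. Turning these cells into leaves therefore removes $\oP(n)$ splits, and we may assume that every split cell has $|A|>s$. All peels are then leaves, and at most $n/R$ split cells are not thin.

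\medskip\noindent\textbf{A coarse tree.} A \emph{chain} is a maximal sequence of thin cells, each of which is the core of the previous one. A chain starts at the root or at a child of a split cell that is not thin, so there are at most $1+2n/R$ chains. Divide each chain into \emph{runs} of $R$ consecutive cells, the last run being possibly shorter. There are at most $4n/R$ runs.

Consider a run $A_0,\dots,A_{r-1}$, and let $A_r$ be the core of $A_{r-1}$. The run removes at most $R^2$ indices. Each peel is the intersection of its parent with a half-space, and is an initial part of the parent for the corresponding face. We say that it is removed \emph{through} that face. For each face $\varphi$ used in the run, let $H_\varphi$ be the last half-space removed through $\varphi$. It contains the earlier ones, because peels are nonempty. Identifying half-spaces with sets of indices, we get
\[
A_r=A_0\setminus\bigcup_\varphi H_\varphi .
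\]
Replace the run by at most $2d$ splits that cut off the $H_\varphi$ one after the other, each nonempty removed piece becoming a leaf. Doing this for all runs gives a tree $\tree^\circ$, built by threshold splits, with
\[
|\tree^\circ|\le1+n/R+8dn/R\le10dn/R\le\tau n .
\]

\medskip\noindent\textbf{Clean runs.} Call a run \emph{clean} if none of its cells is cornered. We claim that in a clean run, $P_\varphi:=A_0\cap H_\varphi$ is exactly the union of the peels removed through $\varphi$.

Suppose instead that $i\in P_\varphi$ is removed from a cell $A$ of the run through another face $\varphi'$. The two faces cannot be opposite, since $H_\varphi$ and $H_{\varphi'}$ would then be disjoint, with $A_r$ between them. So $\varphi$ is along a variable other than $j_A$. All indices of $A$ that precede $i$ for the face $\varphi$ lie in $H_\varphi$, and are therefore removed during the run. Hence $i$ is among the first $R^2$ indices of $A$ for $\varphi$, and $A$ is cornered. This proves the claim.

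In particular, the sets $P_\varphi$ of a clean run are pairwise disjoint, and they are leaves of $\tree^\circ$.

\medskip\noindent\textbf{Small gains give quiet units.} Let $A$ be a cell of a clean run, with $\Gamma_A\le1/\delta$. Assume that its peel, removed through $\varphi$, has weight at most $1/\delta$ and contains a noisy index. The first block of the peel that contains a noisy index starts a unit $U_u$ of $P_\varphi$. For a given face, different cells give different units.

Suppose that $U_u$ is regular. Let $B$ be the part of the peel that precedes $U_u$, and let $D=D_{u,k}$ with $k\le K$. By the claim, $A\cap H_\varphi$ consists of the peel of $A$ followed by all later indices of the list $P_\varphi$. Thus $B$ (if nonempty) and $B\cup D$ are initial parts of $A$ that end at a block boundary and miss $A_r$. They are children of splits of $A$ along $j_A$, whose gains are at most $\Gamma_A$ by optimality. By \eqref{eq:gain},
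\[
\Big|\sum_{i\in D}w_i(Y_i-\bar Y_A)\Big|\le2\sqrt{W(B\cup D)/\delta}\le\frac{2\sqrt{1+2^k}}{\delta}\le\frac{3\cdot2^{k/2}}{\delta}.
\]
Since $W(D)\ge2^k$, we get $|\bar Y_D-\bar Y_A|\le3/(\delta2^{k/2})$ for all $k\le K$. This implies \eqref{eq:quiet}. So $U_u$ is either irregular or quiet.

\medskip\noindent\textbf{Conclusion.} We count the leaves that contain a noisy index.
\begin{itemize}
\item Leaves that are not peels are leaves of $\tree^\circ$, so there are at most $\delta n$ of them.
\item Runs that are not clean produce $\oP(n)$ peels, by Technical Lemma~\ref{tl:corner} and because $R$ is fixed.
\item At most $\delta n$ peels have weight larger than $1/\delta$, and at most $\delta n\|Y\|^2$ come from a split with gain larger than $1/\delta$.
\item The remaining ones give distinct irregular or quiet units in the leaves of $\tree^\circ$. By Technical Lemma~\ref{tl:quiet}, there are at most $8d\delta n$ of them, with probability tending to one.
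\end{itemize}
The total is at most $(2+\E[Y^2]+8d)\delta n+\oP(n)$. As $\delta$ is arbitrary, \eqref{eq:claim} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Let $\tree_n'$ be $\tree_n$ truncated at depth $\lfloor\frac12\log_2n\rfloor$, and let $\Pi'$ be its projection. This sequence is deep and has at most $\sqrt n$ leaves. For the group of all variables, both indices $V^\pm$ equal $\V[m(\bX)]$. Theorem~\ref{thm:bounds} thus gives $\|\Pi'Y\|^2-\langle Y,1\rangle^2\to\V[m(\bX)]$. Moreover, $\|\Pi'\varepsilon\|\to0$ by Technical Lemma~\ref{tl:noise}. Hence $\|\Pi'm\|^2\to\E[m(\bX)^2]$ and, in probability,
\begin{equation}\label{eq:approx}
\|m-\Pi m\|\le\|m-\Pi'm\|\to0,\qquad\|\Pi'Y-m\|\to0 .
\end{equation}
Since $\|\Pi Y-m\|^2=\|\Pi\varepsilon\|^2+\|m-\Pi m\|^2$, it follows that
\begin{equation}\label{eq:excess}
\mdi_{\tree_n}-\mdi_{\tree_n'}=\|\Pi Y-\Pi'Y\|^2=\|\Pi Y-m\|^2+\oP(1)=\mathcal N(\tree_n)+\oP(1).
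\end{equation}
The $v_J$ sum to $\V[m(\bX)]$, so the differences $\mdi_{\tree_n}(J)-v_J$ sum to $\mathcal N(\tree_n)+\oP(1)$. Their negative parts vanish by Theorem~\ref{thm:bounds}$(i)$, because $f=\sum_{j\in J}m_j$ shows that $V_J^-\ge v_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
The first statement follows from Proposition~\ref{prop:error} and Technical Lemma~\ref{tl:noise}.

For the converse, Proposition~\ref{prop:error} and \eqref{eq:excess} give $\|\Pi Y-\Pi'Y\|\to0$ in probability. Fix an integer $R$ and $\eta>0$. We discard the $o(n)$ splits of $\tree_n'$. Among the others, we discard those with $\Gamma_A>\eta^2$, which number $\oP(n)$ by \eqref{eq:excess}. We also discard the at most $n/R$ splits with two children of weight larger than $R$.

For each remaining cell $A$, choose a child $D$ with $W(D)\le R$. An index belongs to at most $R$ such children. The vector $\Pi'Y$ takes a constant value $y_D$ on $D$, and Jensen's inequality gives
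\[
\sum_D(\bar Y_D-y_D)^2\le Rn\|\Pi Y-\Pi'Y\|^2=\oP(n).
\]
After discarding $\oP(n)$ more splits, we may assume that $|\bar Y_D-y_D|\le\eta$.

Let $i\in D$ be the extreme index of $A$ along $j_A$. As the inputs have no ties, $\{i\}$ is a child of a split along $j_A$. By optimality and \eqref{eq:gain}, $|Y_i-\bar Y_A|\le\eta$ and $|\bar Y_D-\bar Y_A|\le\eta$. Therefore $|Y_i-(\Pi'Y)_i|\le3\eta$. By \eqref{eq:approx}, all but $\oP(n)$ indices with this property satisfy $|\varepsilon_i|\le4\eta$. Each index is used at most $R$ times, so
\[
|\tree_n|/n\le1/R+R\,\P[|\varepsilon|\le4\eta]+\oP(1).
\]
Let $\eta\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Under \eqref{eq:range}, Lemma~\ref{lem:deep}, Theorem~\ref{thm:node} and Proposition~\ref{prop:error} give $L^1$ convergence for one tree, and hence for the forest.

Conversely, assume that the forest importances are consistent. By uniform integrability, $\E[\mdi_{\tree_n}(j)]\to v_j$ for a single tree. If \eqref{eq:range} fails, one of the two cases below occurs along a subsequence. All previous arguments apply along subsequences.

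\emph{Case 1: $s_n\le s$ for a constant $s$.} The trees are deep. Theorem~\ref{thm:bounds}$(i)$ and the convergence of the means give $\mdi_{\tree_n}(j)\to v_j$ in $L^1$. By Theorem~\ref{thm:leaves}, $\E|\tree_n|=o(n)$. But each leaf has at most $s$ indices, so $\E|\tree_n|\ge\E|I|/s\ge(1-e^{-1})n/s$, a contradiction.

\emph{Case 2: $s_n\ge cn$ for some $c\in(0,1)$.} Theorem~\ref{thm:node} gives $\|\Pi\varepsilon\|\to0$, so
\[
\mdi_{\tree_n}=\V[m(\bX)]-\|m-\Pi m\|^2+\oP(1).
\]
Following the heavier child from the root leads to a leaf $A$ with $W(A)\ge cn/2$. As $m(\bX)$ has no atoms, there is $\eta>0$ such that it falls in any interval of length $2\eta$ with probability at most $c/8$. By \eqref{eq:lln}, the weighted empirical distribution function of the $m(\bX_i)$ converges pointwise in probability to a continuous limit, hence uniformly. So, with probability tending to one, the indices with $|m(\bX_i)-\bar m_A|\le\eta$ have weight at most $cn/4$. Then $\|m-\Pi m\|^2\ge c\eta^2/4$, which contradicts the convergence of the means.
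\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dep}]
Statement $(i)$ follows from Lemma~\ref{lem:deep}, Theorem~\ref{thm:node} and Proposition~\ref{prop:error}.

For $(ii)$, it suffices by convexity to treat one tree. Let $|Y|\le b$. By Theorem~\ref{thm:node}, there is $t_n=o(n)$ such that $|\tree_n|\le t_n$ and $|I|\ge n/2$ with probability tending to one. By \eqref{eq:excess}, the average of $(m_n-m)^2(\bX_i)$ over $i\in I$ tends to zero in probability.

Fix a finite grid in $[-b,b]$, with $q$ points. Consider the functions $(h-m)^2$, where $h$ takes values in the grid and is constant on each cell of a tree partition of $\R^d$ with at most $t_n$ cells. By \eqref{eq:codes}, they have at most $S=q^{t_n}C_n(t_n)=e^{o(n)}$ restrictions to any set of at most $n$ points. Given $w$, the $\bX_i$, $i\in I$, are independent copies of $\bX$. Symmetrization and the maximal inequality for Rademacher sums bound the expected largest deviation between averages over $I$ and expectations by $8b^2\sqrt{2\log(2S)/|I|}$. This tends to zero when $|I|\ge n/2$. Round $m_n$ to the grid and let the mesh tend to zero. The integrated squared error then tends to zero in probability, and in mean since it is bounded.
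\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tl:noise}]
Let $\varepsilon'=\varepsilon\one_{|\varepsilon|\le b}-\E[\varepsilon\one_{|\varepsilon|\le b}|\bX]$. Projections are contractions and $\E\|\varepsilon-\varepsilon'\|^2\le\E[\varepsilon^2\one_{|\varepsilon|>b}]$, so it suffices to treat $\varepsilon'$ for each $b$. Since $|\varepsilon'|\le2b$,
\[
\frac1n\sum_A\frac{\big(\sum_{i\in A}w_i\varepsilon_i'\big)^2}{W(A)}\le\frac{2b}n\max_\sigma\sum_A\sigma_A\sum_{i\in A}w_i\varepsilon'_i ,
\]
where $\sigma$ assigns a sign to each leaf $A$. There are at most $S=2^{t_n}C_n(t_n)$ choices of a code and of signs. Given $\mathcal F$, each double sum is centered and sub-Gaussian with variance proxy $4b^2\sum_iw_i^2$. The expected maximum of the right-hand side over all codes is thus at most $8b^2\sqrt{(\log S)/n}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tl:orth}]
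By contraction and \eqref{eq:lln}, we may assume that $|g|\le b$. For a split cell $A$ with smaller child $D$, define the unweighted coefficient
\[
c_A(u)=\Big(\frac1{|D|}+\frac1{|A\setminus D|}\Big)^{1/2}\sum_{i\in D}\Big(u_i-\frac1{|A|}\sum_{l\in A}u_l\Big).
\]
Bessel's inequality gives $\sum_Ac_A(u)^2\le\sum_{i\in I}u_i^2$. The vector $wg-\bar g_Aw$ sums to zero over $A$, and the weights are at least one on $I$. So the gain \eqref{eq:gain}, computed for $g$ in place of $Y$, is at most
\[
c_A(wg-\bar g_Aw)^2\le2c_A(wg)^2+2b^2c_A(w)^2 .
\]
It suffices to show that $Z=\sum_{j_A\in J}c_A(u)^2$ is $\oP(n)$, uniformly over the codes, for $u=wg$ and for $u=w$. By Bessel's inequality and $\E[w_1^2\one_{w_1>\omega}]\le5/\omega$, we may replace $u$ by $u\one_{w\le\omega}$. Thus we assume that $|u_i|\le\kappa$ for a constant $\kappa$.

Condition on $w$ and on the inputs and tie-breakers of the variables in $J^c$. This fixes $u$. Fix a code and reveal its cells from the root downwards. When the split of $A$ is about to be revealed, the past is invariant under permuting, among the indices of $A$, the vectors of inputs and tie-breakers of the variables in $J$. Hence, if $j_A\in J$, the child $D$ is a uniform subset of $A$ of prescribed size.

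By Hoeffding's bound for sampling without replacement \citep[Section~6]{Ho63}, the sum $\Sigma$ in the definition of $c_A(u)$ satisfies $\E[e^{\theta\Sigma}\mid\text{past}]\le e^{\theta^2\kappa^2|D|/2}$ for all $\theta$. As $c_A(u)^2\le2\Sigma^2/|D|$, integrating over a Gaussian $\theta$ gives $\E[e^{c_A(u)^2/(8\kappa^2)}\mid\text{past}]\le\sqrt2$. Therefore $\E[e^{Z/(8\kappa^2)}]\le2^{t_n/2}$ for each code, and
\[
\E\big[\max Z\big]\le8\kappa^2\big(\log C_n(t_n)+t_n\big)=o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tl:corner}]
Fix $\delta\in(0,1/2)$.

\emph{Independent inputs.} Condition on $w$ and fix a code. The $d$ orders are independent and uniform. For a split cell $A$ and $\ell\ne j_A$, call \emph{pattern} the set of ranks that the left child occupies in the order $\ell$ on $A$. Consider the following data: the index sets of the leaves, the $d$ orders inside each leaf, and all the patterns. Every choice of these data comes from exactly one $d$-tuple of orders. Indeed, going up the tree, the order $j_A$ on $A$ is the concatenation of those of its children, and each other order is their shuffle according to the pattern. Consequently, the patterns are independent and uniform.

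The code determines which cells are thin, and whether a thin cell is cornered depends only on its own patterns. So the thin cells are cornered independently, each with probability at most $2dR^3/s$. A union bound over the codes and over the sets of cells shows that, for large $s$,
\begin{equation}\label{eq:corner}
\P[\text{some code has at least $\delta n$ cornered cells}]\le(4ed)^n\,2^n\,(2dR^3/s)^{\delta n}.
\end{equation}

\emph{Bounded density.} If $\bX$ has a density bounded by $C\ge1$ with respect to a product probability measure, the bound \eqref{eq:corner} is multiplied by at most $C^n$. It still tends to zero, because $s\to\infty$.

\emph{General density $\rho$.} Choose $C\ge1$ with $\P[\rho(\bX)>C]\le\delta$. Call $i$ bad if $\rho(\bX_i)>C$, and good otherwise. Given the set of bad indices, the good inputs are independent, with density at most $2C$. The previous case therefore applies to the codes on the good indices of $I$, with $s/2$ in place of $s$.

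Let $N_0$ be the number of bad indices, and consider any code on $I$. Peels are disjoint, so at most $N_0$ of them contain a bad index. The maximal cells with a majority of bad indices are disjoint and contain at most $2N_0$ indices in total, so at most $2N_0$ split cells have such a majority. For large $s$, every other cornered cell remains cornered, with threshold $s/2$, in the restriction of the tree to the good indices. The number of cornered cells is thus at most $3N_0+\delta n\le5\delta n$ for all codes, with probability tending to one.
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tl:quiet}]
\emph{Anti-concentration.} Set $\lambda=24/\delta^2$. We first find $p>0$ and $\nu_0$, depending only on $\gamma$ and $\delta$, with the following property. If an $\mathcal F$-measurable set $D\subset I$ contains at least $\nu\ge\nu_0$ noisy indices then, given $\mathcal F$, the sum $\sum_{i\in D}w_iY_i$ falls in any fixed interval of length $\lambda\sqrt\nu$ with probability at most $1-p$.

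The difference $\Delta$ between this sum and a conditionally independent copy is distributed as $\sum_i\xi_ia_i$, where $a_i=w_i|Y_i-Y_i'|$ and the $\xi_i$ are independent uniform signs. Fix an integer $q>16\lambda^2/\gamma^3$. For large $\nu$, Chebyshev's inequality shows that, with probability at least $1/2$, at least $\gamma\nu/2$ of the $a_i$ are at least $\gamma$. Given such $a_i$, form $q$ disjoint groups, each with at least $\gamma\nu/(4q)$ of these indices.

A Rademacher sum with variance $v$ has fourth moment at most $3v^2$. By the Paley--Zygmund inequality, it is at least $\sqrt v/2$ with probability at least $3/32$. If this happens in all groups, and the remaining terms have a nonnegative sum, then $\Delta\ge\gamma^{3/2}\sqrt{q\nu}/4>\lambda\sqrt\nu$. Hence
\[
\P\big[|\Delta|>\lambda\sqrt\nu\mid\mathcal F\big]\ge\tfrac14(3/32)^q=:2p .
\]
An interval of length $\lambda\sqrt\nu$ therefore has probability at most $\sqrt{1-2p}\le1-p$.

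\emph{One unit.} Condition on $\mathcal F$, and fix a code and a face. This determines the units and which of them are regular. Let $U_u$ be regular. Given the outputs in $D_{u,k}$, the $k$th condition in \eqref{eq:quiet} confines the weighted sum of the outputs in $D_{u,k+1}\setminus D_{u,k}$ to an interval of length
\[
\frac{12\,W(D_{u,k+1})}{\delta\,2^{k/2}}\le\lambda\,2^{k/2}.
\]
That set contains at least $2^k$ noisy indices. If $2^{k_0}\ge\nu_0$, successive conditioning shows that $U_u$ is quiet with probability at most $(1-p)^{K-k_0}$. Choose $K$ so that this is at most $\delta$.

\emph{Quiet units.} There are at most $n$ units in all the leaves together. Divide the regular ones into $2^K$ classes according to $u$ modulo $2^K$. Within a class, the sets $D_{u,K}$ are disjoint, so the units are quiet independently. Hoeffding's inequality, applied to each class with deviation $\delta n2^{-K}$, gives
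\[
\P[\text{more than $2\delta n$ quiet units}\mid\mathcal F]\le2^K\exp(-2\delta^24^{-K}n).
\]
Choose $\tau\le\delta2^{-K}$ so small that $\tau\log(4ed/\tau)\le\delta^24^{-K}$. By \eqref{eq:codes}, the union bound over the $2d$ faces and the codes with at most $\tau n$ leaves tends to zero.

\emph{Irregular units.} At most $2^K\tau n\le\delta n$ units are too close to the end of their list. Every other irregular unit starts a window of consecutive units whose average weight exceeds $1/\delta$. Scan each list from the beginning, select the window of the first such unit, and resume after that window. The selected windows are disjoint and cover all these units. Their total weight is at most $n$, so they contain at most $\delta n$ units. Adding the three bounds gives $4\delta n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Agarwal et~al.(2023)]{Ag23} A.~Agarwal, A.~M. Kenney, Y.~S. Tan, T.~M. Tang and B.~Yu. MDI+: a flexible random forest-based feature importance framework. arXiv:2307.01932, 2023.

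\bibitem[B\'enard et~al.(2022)]{Be22} C.~B\'enard, S.~Da~Veiga and E.~Scornet. Mean decrease accuracy for random forests: inconsistency, and a practical solution via the Sobol-MDA. \emph{Biometrika}, 109:881--900, 2022.

\bibitem[Bettinger and Portier(2026)]{BP26} J.~Bettinger and F.~Portier. A new look at forests: the double bootstrap random forest. arXiv:2612.09941, 2026.

\bibitem[Breiman(2001)]{Br01} L.~Breiman. Random forests. \emph{Machine Learning}, 45:5--32, 2001.

\bibitem[Breiman et~al.(1984)]{BFOS} L.~Breiman, J.~Friedman, R.~Olshen and C.~Stone. \emph{Classification and Regression Trees}. Wadsworth, 1984.

\bibitem[Cattaneo et~al.(2022)]{Ca22} M.~D. Cattaneo, J.~M. Klusowski and P.~M. Tian. On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. arXiv:2211.10805, 2022.

\bibitem[Chetverikov et~al.(2026)]{CSW26} D.~Chetverikov, A.~Shaikh and D.~Wilhelm. Inconsistency of deep random forests. arXiv:2612.06569, 2026.

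\bibitem[Elie-Dit-Cosaque and Maume-Deschamps(2022)]{EM22} K.~Elie-Dit-Cosaque and V.~Maume-Deschamps. Random forest estimation of conditional distribution functions and conditional quantiles. \emph{Electronic Journal of Statistics}, 16, 2022.

\bibitem[Hoeffding(1963)]{Ho63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Homma and Saltelli(1996)]{HS96} T.~Homma and A.~Saltelli. Importance measures in global sensitivity analysis of nonlinear models. \emph{Reliability Engineering \& System Safety}, 52:1--17, 1996.

\bibitem[Ishwaran(2015)]{Is15} H.~Ishwaran. The effect of splitting on random forests. \emph{Machine Learning}, 99:75--118, 2015.

\bibitem[Klusowski and Tian(2024)]{KT24} J.~M. Klusowski and P.~M. Tian. Large scale prediction with decision trees. \emph{Journal of the American Statistical Association}, 119:525--537, 2024.

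\bibitem[Li et~al.(2019)]{Li19} X.~Li, Y.~Wang, S.~Basu, K.~Kumbier and B.~Yu. A debiased MDI feature importance measure for random forests. \emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem[Louppe et~al.(2013)]{Lo13} G.~Louppe, L.~Wehenkel, A.~Sutera and P.~Geurts. Understanding variable importances in forests of randomized trees. \emph{Advances in Neural Information Processing Systems}, 26, 2013.

\bibitem[Lugosi and Nobel(1996)]{LN96} G.~Lugosi and A.~Nobel. Consistency of data-driven histogram methods for density estimation and classification. \emph{Annals of Statistics}, 24:687--706, 1996.

\bibitem[Scornet(2023)]{Sc23} E.~Scornet. Trees, forests, and impurity-based variable importance in regression. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 59:21--52, 2023. arXiv:2001.04295.

\bibitem[Scornet et~al.(2015)]{SBV15} E.~Scornet, G.~Biau and J.-P. Vert. Consistency of random forests. \emph{Annals of Statistics}, 43:1716--1741, 2015.

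\bibitem[Sobol(1993)]{So93} I.~M. Sobol. Sensitivity estimates for nonlinear mathematical models. \emph{Mathematical Modelling and Computational Experiments}, 1:407--414, 1993.

\bibitem[Soonaye et~al.(2026)]{So26} F.~Soonaye, R.~Pinot and E.~Scornet. Noise features as a regularization mechanism in random forests: a population analysis of tree complexity and MDI. arXiv:2612.13104, 2026.

\bibitem[Sutera et~al.(2021)]{Su21} A.~Sutera, G.~Louppe, V.~A. Huynh-Thu, L.~Wehenkel and P.~Geurts. From global to local MDI variable importances for random forests and when they are Shapley values. \emph{Advances in Neural Information Processing Systems}, 34, 2021.

\bibitem[Xu et~al.(2026)]{Xu26} Z.~Xu, Y.~Cai and Y.~S. Tan. On stopping rules and spatial adaptation for CART. arXiv:2608.15649, 2026.

\end{thebibliography}

\end{document}
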